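# Singular schemes and Milnor fibers of complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Milnor class of a hypersurface is determined by its singular scheme and its normal bundle. We show that this fails for complete intersections, and that the failure is local: there are irreducible threefolds in $\mathbb C^5$ with the same singular scheme whose Milnor numbers differ by an arbitrarily large amount. On the other hand, only finitely many complete intersection germs of a given dimension and of embedding codimension at least two share a singular scheme. After adding one embedded point, the singular scheme determines the germ up to isomorphism. No assumption is made on the singularities.

## §0. Introduction

Let $X$ be a hypersurface in a nonsingular variety, with singular scheme $Y$. Aluffi [Aluffi1] expressed the *Milnor class* $c_F(X)-c_{SM}(X)$ in terms of $\mathcal O(X)|_Y$ and of a class intrinsic to $Y$, the weighted Chern–Mather class. Behind this formula is a local fact ([P-P]; [Aluffi1], Theorem 1.5 and the discussion following it): the scheme $Y$ and the dimension of $X$ determine the Euler characteristic of the Milnor fiber at every point.

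In §2 of [Aluffi1], Aluffi asks how far the singular scheme determines the Milnor class of a more general $X$, and whether a class defined on $Y$ can compute it. The first case to consider is that of local complete intersections. Formulas in terms of $Y$ are known for special complete intersections [Fullwood]. General formulas use instead the singular scheme of an auxiliary hypersurface in a projective bundle ([Aluffi2], [C-C-M-S]).

We show that the local fact does not extend beyond hypersurfaces. Theorem 1.1 gives pairs of complete intersection germs with the same singular scheme, whose Milnor fibers have Euler characteristics $e$ and $-e$, for any $e\ge1$. A degenerate case of the construction gives two intersections of quadrics in $\mathbb P^4$ with the same singular scheme, the same normal bundle, and different Milnor classes (Corollary 1.2).

We then determine how much is lost. In embedding codimension at least two, the singular scheme leaves only finitely many possibilities for the germ (Theorem 1.3). Multiplying the Jacobian ideal by the maximal ideal removes the ambiguity (Theorem 1.4).

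These last two results belong to a line of work begun by Mather and Yau [M-Y], who treated isolated hypersurface singularities. Gaffney and Hauser [G-H] proved the hypersurface case of Theorem 1.4, and found continuous families of non-isomorphic hypersurface germs with one singular scheme. In higher codimension they characterize a singularity by means of a module, in addition to a ring. Kerner [Kerner] proves results of Mather–Yau type for maps in arbitrary characteristic, using thickenings of the singular locus.

Dimca [Dimca] asked whether an *isolated* complete intersection singularity is determined by its singular scheme, and proved this in the zero-dimensional and homogeneous cases. We do not settle his question, since the singularities in our examples are not isolated. Theorems 1.3 and 1.4 answer it up to finite ambiguity, and up to an embedded point, respectively.

The results are stated in §1 and proved in §2, and §3 collects examples. The positive results use two standard tools: Mather's criterion for a manifold to lie in an orbit [Mather], and unipotent groups in determinacy theory, as in [B-dP-W].

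## §1. Singular schemes and pointed singular schemes

Germs are complex analytic, and may be nonreduced. Let $X$ be a singular complete intersection germ, minimally embedded in $(\mathbb C^n,0)$. It is defined by a regular sequence $f=(f_1,\dots,f_r)$ with entries in $\mathfrak m^2$, and $r=n-\dim X$ is its *embedding codimension*.

For any $r$-tuple $f$, let $J(f)$ be the ideal of $r\times r$ minors of the Jacobian matrix, and put
$$I(f)=(f_1,\dots,f_r)+J(f).$$
The *singular scheme* $Y$ of $X$ is defined by $I(f)$. It is intrinsic to $X$, because $J_X=J(f)\mathcal O_X$ is a Fitting ideal of $\Omega^1_X$.

The *Milnor fiber* of $X$ is the intersection of a small neighborhood of $0$ with $f^{-1}(t\lambda)$, where $\lambda\in\mathbb C^r$ is general and $t\ne0$ is sufficiently small. Its cohomology is the stalk of the specialization of the constant sheaf at a general normal vector [Verdier2], so it does not depend on the equations. The *Milnor number* is $(-1)^{\dim X}(\chi-1)$, where $\chi$ is the Euler characteristic of the Milnor fiber. For hypersurfaces and for isolated singularities these are the usual notions.

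**Theorem 1.1.** *For integers $2\le a<b$, define germs in $(\mathbb C^5,0)$ by*
$$\begin{aligned}
X&:\quad uv+z^b=0, &&(u+z)\,x+(v+z^{a-1})\,y=0,\\
X'&:\quad uv+uz^{a-1}+vz-z^b=0,\qquad &&ux-vy=0 .
\end{aligned}$$
*These are reduced and irreducible complete intersection threefolds, and their singular schemes are equal as subschemes of $(\mathbb C^5,0)$. Their Milnor fibers have the homotopy types*
$$F\simeq\bigvee^{b-1}S^2\vee\bigvee^{a}S^3,\qquad F'\simeq\bigvee^{a-1}S^2\vee\bigvee^{b}S^3 .$$
*In particular, $\chi(F)=b-a$ and $\chi(F')=a-b$. The local fundamental groups of the nonsingular parts of $X$ and $X'$ are $\mathbb Z/b$ and $\mathbb Z/a$.*

Thus no constructible function built from $Y$ and $\dim X$ can give the Milnor numbers of all complete intersections, even if it may depend on the embedding of $Y$. For Milnor classes the construction gives the following.

**Corollary 1.2.** *The surfaces in $\mathbb P^4$*
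$$S:\ uv=(u+z)x+(v+z)y=0,\qquad S':\ uv+uz+vz=ux-vy=0$$
*have the same singular scheme, and both have normal bundle $\mathcal O(2)^{\oplus2}$. Their Milnor classes have degrees $3$ and $4$.*

In contrast with the case of hypersurfaces, the ambiguity is always finite.

**Theorem 1.3.** *Fix a germ $Y$ and an integer $d$. Up to isomorphism, there are only finitely many $d$-dimensional complete intersection germs of embedding codimension at least two whose singular scheme is isomorphic to $Y$.*

To remove the ambiguity, we enlarge $Y$ at the base point.

**Definition.** The *pointed singular scheme* $Y^+$ of a germ $X$ is the subscheme of $X$ defined by $\mathfrak mJ_X$.

The scheme $Y^+$ agrees with $Y$ away from the base point. The ideal of $Y$ in $Y^+$ is the finite-dimensional space $J_X/\mathfrak mJ_X$.

**Theorem 1.4.** *Two complete intersection germs of the same dimension are isomorphic if and only if their pointed singular schemes are isomorphic. In embedding codimension at least two, for every isomorphism of the pointed singular schemes there is an isomorphism of the germs with the same differential.*

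Since the ideal of $Y^+$ in $\mathbb C^n$ is $(f)+\mathfrak mI(f)$, this has two immediate consequences.

**Corollary 1.5.**

(i) *An isolated complete intersection singularity is determined by its dimension and by the finite-dimensional algebra $\mathcal O_X/\mathfrak mJ_X$.*

(ii) *A minimally embedded complete intersection germ is determined up to isomorphism by its dimension, the ideal $I$ of its singular scheme, and the subspace of $I/\mathfrak mI$ spanned by its equations.*

So the information missing from the singular scheme amounts to one point of a Grassmannian.

## §2. Proofs

### The counterexamples

Both germs in Theorem 1.1 have the form treated in the next lemma.

**Lemma 2.1.** *Let $w=(A,B,z)$ be coordinates on $(\mathbb C^3,0)$. Let $h\in\mathfrak m^2$ have an isolated critical point with Milnor number $\mu$, and suppose that $h(0,0,z)$ has finite order $\ell$. Then*
$$X:\quad h=Ax+By=0$$
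*is a reduced and irreducible complete intersection threefold, singular exactly along the plane $w=0$. Near $0$, its nonsingular part is homotopy equivalent to the link of the surface $h=0$. Its Milnor fiber is homotopy equivalent to $\bigvee^\mu S^2\vee\bigvee^\ell S^3$.*

*Proof.* We use neighborhoods $|w|\le\rho$, $|(x,y)|\le\rho$. The punctured surface $\{h=0\}\smallsetminus\{0\}$ is nonsingular and connected, and $(A,B)$ does not vanish on it. The complement in $X$ of the plane $w=0$ is therefore a disc bundle over it. Hence $\dim X=3$ and $X$ is a complete intersection. It is then unmixed, so it is reduced and irreducible. It is singular along the plane because $dh$ vanishes there.

Take $\lambda_1\lambda_2\ne0$, and put $c=|\lambda_2|/\rho$. The Milnor fiber
$$h=t\lambda_1,\qquad Ax+By=t\lambda_2$$
projects to the Milnor fiber $M_t=\{h=t\lambda_1\}$ of $h$. The fibers of this projection are convex, and are nonempty exactly where $|(A,B)|\ge c|t|$. Retract each fiber onto its point of least norm. This shows that the Milnor fiber of $X$ is homotopy equivalent to the complement in $M_t$ of the set $|(A,B)|<c|t|$.

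On the closure of that set we have $h(0,0,z)=O(|t|)$, so $z=O(|t|^{1/\ell})$. Substitute $(A,B)=t(A',B')$ and $z=t^{1/\ell}z'$. Since $h\in\mathfrak m^2$, the function $h/t$ converges as $t\to0$ to a nonzero multiple of $z'^{\,\ell}$, uniformly on bounded sets. For small $t$, the equation $h=t\lambda_1$ thus has exactly $\ell$ simple roots $z'$ over each point of the ball $|(A',B')|\le c$.

The set removed from $M_t$ therefore consists of $\ell$ open $4$-balls, with disjoint closures in the interior of $M_t$. Now $M_t$ is a connected $4$-manifold with nonempty boundary, homotopy equivalent to $\bigvee^\mu S^2$. Removing each ball adds one $3$-sphere to the wedge. ∎

*Proof of Theorem 1.1.* For $X$, the function $h=uv+z^b$ has type $A_{b-1}$. Its restriction to the curve $u+z=v+z^{a-1}=0$ is $z^a+z^b$, so $\ell=a$. For $X'$, the function
$$h=(u+z)(v+z^{a-1})-z^a-z^b$$
has type $A_{a-1}$. Its restriction to $u=v=0$ is $-z^b$, so $\ell=b$. Lemma 2.1 now gives every assertion except the equality of the singular schemes.

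Write $p=z^b$ and $q=z^{a-1}$, and use primes for derivatives in $z$. The equations are
$$f_1=uv+p,\quad f_2=(u+z)x+(v+q)y;\qquad g_1=uv+uq+vz-p,\quad g_2=ux-vy .$$
Put $s=x+q'y$ and $\tau=uq'+v-p'$. With the variables in the order $u,v,x,y,z$, the Jacobian matrices are
$$df=\begin{pmatrix}v&u&0&0&p'\\ x&y&u+z&v+q&s\end{pmatrix},\qquad
dg=\begin{pmatrix}v+q&u+z&0&0&\tau\\ x&-y&u&-v&0\end{pmatrix}.$$
The first two columns of $df$ have minor $-g_2$, and those of $dg$ have minor $-f_2$. So an equation of each germ is a minor for the other.

Let $\mathfrak q$ be the product ideal $(u,v)\cdot(u+z,v+q)$. Listing all the minors gives
$$\begin{aligned}
I(f)&=\mathfrak q+\big(f_1,\ f_2,\ g_2,\ vs-xp',\ us-yp',\ p'(u+z),\ p'(v+q)\big),\\
I(g)&=\mathfrak q+\big(g_1,\ f_2,\ g_2,\ x\tau,\ y\tau,\ u\tau,\ v\tau\big).
\end{aligned}$$
We have the identities
$$\begin{aligned}
f_1+g_1&=u(v+q)+v(u+z)\in\mathfrak q,\\
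x\tau-(vs-xp')&=q'g_2,\\
y\tau-(us-yp')&=-g_2 .
\end{aligned}$$
Thus, if the last two generators of each list are omitted, the two lists generate the same ideal $I_0$.

Modulo $\mathfrak q+(f_1)\subset I_0$ we have
$$uv\equiv-p,\qquad uq\equiv vz\equiv p,\qquad u^2\equiv-uz,\qquad v^2\equiv-vq .$$
The omitted generators therefore reduce to
$$\begin{aligned}
p'(u+z)&\equiv b(1+z^{b-a})\,p, & p'(v+q)&\equiv bz^{a-2}(1+z^{b-a})\,p,\\
u\tau&\equiv-(a+bz^{b-a})\,p,\qquad & v\tau&\equiv-z^{a-2}(a+bz^{b-a})\,p .
\end{aligned}$$
Since $1+z^{b-a}$ and $a+bz^{b-a}$ are units, $I(f)=I_0+(p)=I(g)$. ∎

*Proof of Corollary 1.2.* Repeat the computation with $q=z$ and $p=0$. The four omitted generators now lie in $I_0$, so $I(f)=I(g)$ in the polynomial ring.

Both schemes contain the line $u=v=z=0$. Projection from this line maps its complement in $S$ onto the conic $uv=0$, and its complement in $S'$ onto the nonsingular conic $uv+uz+vz=0$. The fibers are affine lines, except for one affine plane in the case of $S'$. So both are complete intersection surfaces, and
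$$\chi(S)=2+3=5,\qquad \chi(S')=2+2=4 .$$
These are the degrees of the classes $c_{SM}$. In both cases $c_F$ has degree $8$, the Euler characteristic of a nonsingular intersection of two quadrics in $\mathbb P^4$. ∎

### Recovering the germ

We now work in $R=\mathbb C[[x_1,\dots,x_n]]$, with $r\ge2$, and write $\Theta=\bigoplus R\,\partial/\partial x_i$. Two $r$-tuples $f,g$ are *equivalent* if $g=U\varphi(f)$ for some $U\in GL_r(R)$ and some automorphism $\varphi$ of $R$. In that case $I(g)=\varphi(I(f))$.

Artin's theorem [Artin] says that a formal solution of a system of analytic equations can be approximated to any order by a convergent one. So if $f$ and $g$ are convergent and equivalent, then $U$ and $\varphi$ can be chosen convergent, without changing the linear part of $\varphi$.

Suppose that $f$ has entries in $\mathfrak m^2$. Let $\Delta$ be a maximal minor of $df$, and $e_i$ a standard basis vector of $R^r$. Cramer's rule gives $\Delta e_i=\xi(f)$, where the coefficients of $\xi\in\Theta$ are, up to sign, minors of size $r-1$. These lie in $\mathfrak m$, because $r\ge2$. Hence
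$$I(f)\,R^r\subset(\mathfrak m\Theta)(f)+\operatorname{Mat}_r(R)\,f. \tag{1}$$

**Proposition 2.2.** *Let $r\ge2$, and let $f,g\in R^r$ have entries in $\mathfrak m^2$. Suppose that $\mathfrak mI(f)=\mathfrak mI(g)=:L$ and that $g-f\in LR^r$. Then $g=U\varphi(f)$, with $U\in GL_r(R)$ and $\varphi$ tangent to the identity.*

*Proof.* Let $\Gamma$ be the group of operators $h\mapsto U\varphi(h)$ on $R^r$, with $\varphi$ tangent to the identity and $U\equiv1 \bmod\mathfrak m$. It is pro-unipotent, with Lie algebra
$$\mathfrak g=\mathfrak m^2\Theta\oplus\operatorname{Mat}_r(\mathfrak m).$$
The exponential and logarithmic series are inverse bijections between $\mathfrak g$ and $\Gamma$. The elements of $\mathfrak g$, and the operators $\gamma-1$ for $\gamma\in\Gamma$, raise the $\mathfrak m$-adic order. Multiplying (1) by $\mathfrak m$ gives
$$LR^r\subset\mathfrak gf. \tag{2}$$

We construct $\gamma_k\in\Gamma$ with $\gamma_kf\equiv g \bmod \mathfrak m^k$, starting from $\gamma_2=1$. Suppose that $\gamma=\gamma_k=(U,\varphi)$ is given, and write
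$$\gamma f=g-\delta,\qquad \delta\in\mathfrak m^kR^r .$$

First we show that $\gamma$ preserves the submodule
$$N=(L+\mathfrak m^{k+1})R^r .$$
The entries of $dg$ lie in $\mathfrak m$, those of $d\delta$ lie in $\mathfrak m^{k-1}$, and $r\ge2$. Therefore $I(g-\delta)+\mathfrak m^k=I(g)+\mathfrak m^k$. Also $I(g-\delta)=\varphi(I(f))$. Multiplying by $\mathfrak m$ gives
$$\varphi(L)+\mathfrak m^{k+1}=L+\mathfrak m^{k+1},$$
so $\gamma N=N$.

Next we show that the error $\delta$ is tangent to the orbit of $f$, up to higher order. By hypothesis,
$$(\gamma-1)f=(g-f)-\delta\equiv-\delta \pmod N .$$
Moreover $(\gamma-1)\delta\in\mathfrak m^{k+1}R^r\subset N$. As $\gamma$ preserves $N$, it follows that $(\gamma-1)^jf\in N$ for all $j\ge2$. The logarithmic series now gives
$$(\log\gamma)f\equiv-\delta\pmod N .$$
By (2), there is therefore $\eta_k\in\mathfrak g$ with $\eta_kf\equiv\delta\bmod\mathfrak m^{k+1}$. Then $\exp(\eta_k)f\equiv f+\delta \bmod \mathfrak m^{k+1}$, and $\gamma_{k+1}=\gamma\exp(\eta_k)$ satisfies
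$$\gamma_{k+1}f\equiv\gamma f+\delta= g \pmod{\mathfrak m^{k+1}}.$$

It remains to make the sequence converge. The map $\eta\mapsto\eta f$ is $R$-linear. By the Artin–Rees lemma, there is a constant $c$ such that
$$\mathfrak gf\cap\mathfrak m^kR^r\subset(\mathfrak m^{k-c}\mathfrak g)f\qquad\text{for } k\ge c.$$
So for $k\ge c$ we may choose $\eta_k\in\mathfrak m^{k-c}\mathfrak g$. The $\gamma_k$ then converge to an element of $\Gamma$ carrying $f$ to $g$. ∎

To apply this to pointed singular schemes, we must recognize $\mathfrak mI(f)$ inside the ideal
$$K(f)=(f)+\mathfrak mJ(f).$$

**Lemma 2.3.** *Let $f,g$ be regular sequences of length $r\ge2$ in $\mathfrak m^2$, with $K(f)=K(g)$. Then $\mathfrak mI(f)=\mathfrak mI(g)$, and $g\equiv Af$ modulo this ideal for some $A\in GL_r(\mathbb C)$.*

*Proof.* Put $\mathfrak a=(f)$ and $K=K(f)$. Let $e$ be the largest order of an element of $\mathfrak a\smallsetminus\mathfrak m\mathfrak a$. It is finite by the Artin–Rees lemma, and $\mathfrak a\cap\mathfrak m^{e+1}\subset\mathfrak m\mathfrak a$.

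Choose $r$ generators of $\mathfrak a$ including one of order $e$, and let $J$ be their ideal of maximal minors. The ideal $I(f)$ does not depend on the choice of generators, so
$$K=\mathfrak a+\mathfrak mJ,\qquad \mathfrak mI(f)=\mathfrak m\mathfrak a+\mathfrak mJ .$$
Each minor has order at least $(e-1)+(r-1)\ge e$, so $\mathfrak mJ\subset\mathfrak m^{e+1}$.

This has two consequences. First, $\mathfrak a\cap\mathfrak mI(f)=\mathfrak m\mathfrak a$, so the $f_i$ form a basis of $K/\mathfrak mI(f)$. Second, $K\cap\mathfrak m^{e+1}=(\mathfrak a\cap\mathfrak m^{e+1})+\mathfrak mJ$, so
$$\mathfrak mI(f)=\mathfrak mK+(K\cap\mathfrak m^{e+1}).$$

The same statements hold for $g$, with some integer in place of $e$. Hence one of $\mathfrak mI(f)$ and $\mathfrak mI(g)$ contains the other. Both have colength $r$ in $K$, so they are equal. Finally, $f$ and $g$ are two bases of the quotient. ∎

*Proof of Theorem 1.4.* Isomorphic germs have isomorphic pointed singular schemes. For the converse, note that $X$ is nonsingular exactly when $Y^+$ is a reduced point. Otherwise $K(f)\subset\mathfrak m^2$, so $Y^+$ and $X$ have the same Zariski tangent space. Two singular germs as in the statement thus have the same $n$ and the same $r$.

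For $r=1$, the assertion is the theorem of Gaffney and Hauser [G-H]: a hypersurface germ $f=0$ in $(\mathbb C^n,0)$ is determined by $\mathcal O_n/((f)+\mathfrak mJ(f))$.

Let $r\ge2$. An isomorphism of pointed singular schemes lifts to an automorphism of $(\mathbb C^n,0)$, so we may assume that $K(f)=K(g)$ and that the given isomorphism is the identity. By Lemma 2.3, Proposition 2.2 applies to $Af$ and $g$. Together with Artin's theorem, it gives an isomorphism of the germs that is tangent to the identity. ∎

### Finiteness

*Proof of Theorem 1.3.* If $r\ge2$, then $I(f)\subset\mathfrak m^2$. So $n$ is the embedding dimension of $Y$, and $r=n-d$. Fix a minimal embedding of $Y$, with completed ideal $I\subset\mathfrak m^2\subset R$. Call $f\in R^r$ a *presentation* if $I(f)=I$. Each germ under consideration is isomorphic to one defined by a presentation. By Artin's theorem, it suffices to show that presentations fall into finitely many equivalence classes.

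Let $V=(I/\mathfrak mI)^r$, a finite-dimensional vector space, and let $\bar f\in V$ be the class of $f$. By Proposition 2.2, presentations with the same class in $V$ are equivalent. Put
$$\mathfrak d=\{\xi\in\mathfrak m\Theta:\ \xi(I)\subset I\}.$$
Let $\mathfrak h$ be the image of $\mathfrak d\oplus\mathfrak{gl}_r(\mathbb C)$ in $\operatorname{End}V$, and let $H$ be the corresponding connected Lie subgroup of $GL(V)$. For $\xi\in\mathfrak d$, the automorphism $\exp\xi$ preserves $I$, so it carries presentations to presentations. Hence presentations whose classes lie in one $H$-orbit are equivalent.

Choose a countable algebraically closed field $k\subset\mathbb C$ containing the coefficients of a minimal set of generators of $I$. This gives $V$ a $k$-structure. The module $\mathfrak d$ is the kernel of an $R$-linear map defined over $k[[x]]$. By flatness, it is generated by vector fields with coefficients in $k[[x]]$. Since $\mathfrak m\mathfrak d$ acts trivially on $V$, the Lie algebra $\mathfrak h$ is defined over $k$.

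**Claim 2.4.** *For every presentation $f$, the point $\bar f$ lies on a locally closed subvariety of $V$ that is defined over $k$ and contained in one $H$-orbit.*

*Proof of the claim.* Let $D$ be a derivation of $\mathbb C$ over $k$, acting on power series and differential forms through their coefficients. It preserves $I$ and commutes with the exterior derivative. In particular $Df\in IR^r$, so (1) gives
$$Df=\xi(f)+Cf,\qquad \xi\in\mathfrak m\Theta,\quad C\in\operatorname{Mat}_r(R).$$

We check that $\xi\in\mathfrak d$. Clearly $\xi(f_i)\in I$. The coefficients of $\omega=df_1\wedge\dots\wedge df_r$ are the maximal minors of $df$, and the Lie derivative of $\omega$ is
$$\mathcal L_\xi\omega=\sum_i df_1\wedge\dots\wedge d(\xi f_i)\wedge\dots\wedge df_r
=D\omega-\sum_i df_1\wedge\dots\wedge d(Cf)_i\wedge\dots\wedge df_r .$$
Both terms on the right have coefficients in $I$. Modulo $J(f)$, the coefficients of $\mathcal L_\xi\omega$ are obtained by applying $\xi$ to the minors. Thus $\xi(I)\subset I$, and so
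$$D\bar f\in\mathfrak h\bar f .$$

Let $Z\subset V$ be the smallest closed subvariety defined over $k$ that contains $\bar f$. It is irreducible, $\bar f$ is a generic point of it over $k$, and the vectors $D\bar f$ span $T_{\bar f}Z$. Consider the conditions
$$T_wZ\subset\mathfrak hw,\qquad \dim\mathfrak hw=\dim\mathfrak h\bar f$$
on a point $w\in Z$. They are constructible over $k$ and hold at $\bar f$. Hence they hold on a nonsingular dense open subset $Z^\circ\subset Z$ defined over $k$, which contains $\bar f$.

Mather's criterion ([Mather], Lemma 3.1) says that a connected submanifold lies in one orbit of a Lie group if it is everywhere tangent to the orbits and meets only orbits of one dimension. It applies to $Z^\circ$, and this proves the claim.

There are only countably many locally closed subvarieties of $V$ defined over $k$. Let $Z_1,Z_2,\dots$ be those contained in a single $H$-orbit. We show that finitely many of them contain the classes of all presentations.

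Suppose not, and consider the conditions
$$I(f)+\mathfrak m^j=I+\mathfrak m^j,\qquad \bar f\notin Z_j\qquad(j=1,2,\dots)$$
on an $r$-tuple $f$ of elements of $I$. Write the entries of $f$ as combinations of the generators of $I$, with unknown power series as coefficients. Each condition is then constructible and involves finitely many of the countably many unknown complex coefficients. By assumption, every finite set of these conditions has a solution.

Over an uncountable algebraically closed field, a countable system of constructible conditions has a solution as soon as every finite subsystem has one; this is the $\aleph_1$-saturation of such fields. A solution of our whole system is a presentation, by Krull's intersection theorem, and its class lies in no $Z_j$. This contradicts Claim 2.4.

So the classes of presentations lie in finitely many $H$-orbits, and the theorem follows. ∎

## §3. Examples and applications

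**Example 3.1.** The Milnor classes attached to one compact singular scheme can be arbitrarily far apart. Let $T\subset\mathbb C^3$, with coordinates $u,v,z$, be the open set where
$$(1+z^{b-a})(a+bz^{b-a})\ne0.$$
Regard $x,y$ as two of the homogeneous coordinates $(x:y:x_0)$ on $\mathbb P^2$. The equations of Theorem 1.1 define threefolds $\overline X,\overline X{}'\subset T\times\mathbb P^2$, both with normal bundle $\mathcal O\oplus\mathcal O(1)$. The computation in §2 shows that they have the same singular scheme $Y$, supported on $\{0\}\times\mathbb P^2$.

In the notation of Lemma 2.1, each threefold is smoothed by
$$h=t,\qquad Ax+By=tx_0 .$$
The general member is a $\mathbb P^1$-bundle over the surface $h=t$. Let $\psi$ be the function assigning to each point the Euler characteristic of the local nearby fiber of this family. By Verdier's specialization theorem [Verdier1], the Milnor class is the image of $c_{SM}(\psi-1)\in A_*Y$. This class has degree
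$$2(1+\mu(h))-\chi(\mathbb P^2),$$
which equals $2b-3$ for $\overline X$ and $2a-3$ for $\overline X{}'$.

**Example 3.2.** The exchange of equations and minors in Theorem 1.1 already appears for the three ideals
$$(x_1x_2,\ x_3x_4),\qquad(x_1x_3,\ x_2x_4),\qquad(x_1x_4,\ x_2x_3).$$
Each has the reduced union of the four coordinate axes as its singular scheme. The linear part of a vector field tangent to the axes is diagonal. So, in the proof of Theorem 1.3, the three presentations lie in distinct orbits of the connected group $H$.

Here a permutation of the axes happens to identify the three germs. In Theorem 1.1 no such symmetry exists.

**Example 3.3.** The hypothesis $r\ge2$ is needed where it is stated. Theorem 1.3 fails for hypersurfaces, by the continuous families of [G-H]. The assertion on differentials in Theorem 1.4 fails for $x^3+y^3$: its pointed singular scheme is defined by $\mathfrak m^3$, which is preserved by every linear map.

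There is also an arithmetic difference. The proofs of Proposition 2.2 and Lemma 2.3 are valid over any field of characteristic zero. So for $r\ge2$, Theorem 1.4 holds for formal complete intersections over any such field. For $r=1$ it does not. The real curves $x^2+y^2=0$ and $x^2-y^2=0$ have the same pointed singular scheme, and are not isomorphic over $\mathbb R$.

## References

[Aluffi1] P. Aluffi, *Weighted Chern–Mather classes and Milnor classes of hypersurfaces*, arXiv:math/9812098.

[Aluffi2] P. Aluffi, *The Chern–Schwartz–MacPherson class of an embeddable scheme*, Forum Math. Sigma 7 (2019).

[Artin] M. Artin, *On the solutions of analytic equations*, Invent. Math. 5 (1968), 277–291.

[B-dP-W] J. W. Bruce, A. A. du Plessis, C. T. C. Wall, *Determinacy and unipotency*, Invent. Math. 88 (1987), 521–554.

[C-C-M-S] R. Callejas-Bedregal, F. Caraballo, M. F. Z. Morgado, J. Seade, *The Cayley–Bedregal reduction for Milnor and Hirzebruch–Milnor classes*, arXiv:2611.13267.

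[Dimca] A. Dimca, *Are the isolated singularities of complete intersections determined by their singular subspaces?*, Math. Ann. 267 (1984), 461–472.

[Fullwood] J. Fullwood, *On Milnor classes via invariants of singular subschemes*, J. Singul. 8 (2014).

[G-H] T. Gaffney, H. Hauser, *Characterizing singularities of varieties and of mappings*, Invent. Math. 81 (1985), 427–447.

[Kerner] D. Kerner, *Unfoldings of maps, the first results on stable maps, and results of Mather–Yau/Gaffney–Hauser type in arbitrary characteristic*, arXiv:2209.05071.

[Mather] J. N. Mather, *Stability of $C^\infty$ mappings, IV*, Publ. Math. IHÉS 37 (1969), 223–248.

[M-Y] J. N. Mather, S. S.-T. Yau, *Classification of isolated hypersurface singularities by their moduli algebras*, Invent. Math. 69 (1982), 243–251.

[P-P] A. Parusiński, P. Pragacz, *Characteristic classes of hypersurfaces and characteristic cycles*, J. Algebraic Geom. 10 (2001), 63–79.

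[Verdier1] J.-L. Verdier, *Spécialisation des classes de Chern*, Astérisque 82–83 (1981), 149–159.

[Verdier2] J.-L. Verdier, *Spécialisation de faisceaux et monodromie modérée*, Astérisque 101–102 (1983), 332–364.
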